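\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\newcommand{\N}{\mathbb{N}}

\begin{document}

\title{On explicit thin sum-product bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using only arithmetic progressions, we construct a set $A$ of nonnegative integers with $AA+A=AA+AA=\N_0$ and counting function $O(\sqrt X/\log^{1/3}X)$. This gives a short proof, with a better exponent, of a theorem of Hennecart, Prakash and Pramod on $AA+AA$. It also answers their question on $AA+A$.
\end{abstract}

\maketitle

\section{\bf Introduction}

An additive basis of order $2$ has at least a constant times $\sqrt X$ elements up to $X$, and classical examples attain this order. If the summands may be products of elements of the set, one can go below $\sqrt X$ by a power of $\log X$. Such \emph{sum-product bases} were studied by Hennecart, Prakash and Pramod \cite{HPP}, mainly for the polynomials $xy+z$ and $xy+zt$.

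\medskip\noindent
\textbf{Notation}. The sets of positive and of nonnegative integers are $\N$ and $\N_0$. For $A\subset\N_0$ we write $A^2=AA=\{ab: a,b\in A\}$, and $A(X)$ is the number of elements of $A$ in $[1,X]$. Constants implied by $\ll$ and $O$ are absolute unless a subscript is shown.

\medskip
Our starting point is the following result.

\begin{thm}[{\cite[Theorem 1.4]{HPP}}]\label{old}
Some set $A\subset\N_0$ satisfies both $A^2+A^2=\N_0$ and $A(X)\ll \sqrt X/\log^{1/4}X$ for $X\ge2$.
\end{thm}

The proof in \cite{HPP} takes $A$ at random. It relies on Janson's inequality, on Ingham's formula for the additive divisor problem, and on estimates for five types of overlap between two representations $n=ab+cd$. It yields $A(X)\sim\kappa\sqrt X/\log^{1/4}X$ for any prescribed $\kappa>2(4\pi/3)^{1/4}$.

For $A^2+A=\N_0$, the same paper obtains $A(X)\ll\sqrt X$ and leaves open whether $A(X)=o(\sqrt X)$ is possible. We treat both problems with one set.

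\begin{thm}\label{main}
There is an explicit set $A\subset\N_0$, containing $0$ and $1$, such that $A^2+A=\N_0$ and
$$
A(X)\ll\frac{\sqrt X}{\log^{1/3}X}\qquad(X\ge2).
$$
\end{thm}

Since $1\in A$ gives $A\subset A^2$, Theorem \ref{main} contains Theorem \ref{old}. Its proof uses nothing beyond linear congruences and geometric series.

\medskip
To write $n=ab+c$, we make the products $ab$ cover the necessary residue classes modulo some $q$, and we take $c\equiv0$ or $1\pmod q$. Ruzsa \cite{Ru} used this scheme, including the two classes $0$ and $1$, for his thin additive complement of the powers of $2$. The use of products of many different shapes to gain a logarithm comes from \cite{HPP}. What we add is a way to make these products cover the residue classes with only bounded waste. There are about $\ell\asymp\log n$ ways to divide the size of $n$ between $a$ and $b$, and we make each of them responsible for a single class modulo $\ell$.

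\medskip
In Section \ref{local}, we build a finite set which represents all the integers in a long interval. In Section \ref{global}, we take a union of these sets to prove Theorem \ref{main}, and we recover the asymptotic form of Theorem \ref{old} for every $\kappa>0$.

\section{\bf Thin sum-product bases for a long interval}\label{local}

Throughout this section $\ell\ge10$ is an integer and $h=\ell^{1/3}$. Note that
\begin{equation}\label{large}
\ell\,12^\ell\le16^\ell\qquad\text{and}\qquad 20h^4\le2^\ell .
\end{equation}
For $t,r,d\in\N$, let $P(t;r,d)$ consist of the $t$ smallest integers $x\ge(ht)^2$ with $x\equiv r\pmod d$. These are less than $(ht)^2+td$, so
\begin{equation}\label{window}
P(t;r,d)\subset\big[(ht)^2,\,2(ht)^2\big)\qquad\text{if } d\le t.
\end{equation}
For integers $s\ge0$ put
$$
q_s=\ell\,2^{6\ell}3^s,\qquad N_s=(q_s/h)^2=h^42^{12\ell}9^s.
$$
The numbers $a$, $b$ and $c$ will be taken, respectively, from the sets
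\begin{align*}
U_j&=P\big(2^j;\,j,\,\ell\big) && (j\ge\ell),\\
V_i&=P\big(2^{6\ell-i};\,1,\,\ell\,2^i3^\ell\big) && (\ell\le i<2\ell),\\
W_s&=\big\{c\in\N: N_s\le c<180N_s,\ c\equiv0\text{ or }1\ (\mathrm{mod}\ q_s)\big\} && (s\ge0).
\end{align*}
The condition $d\le t$ in \eqref{window} is clear for $U_j$, and for $V_i$ it follows from \eqref{large}. Let $A_\ell$ be the set of integers in $[1,2^{15\ell}]$ which belong to some $U_j$, $V_i$ or $W_s$.

\begin{lem}\label{count}
Uniformly in $\ell$ and in $X\ge1$, we have $A_\ell(X)\ll\sqrt X/\ell^{1/3}$.
\end{lem}

\begin{proof}
Each of $U_j$, $V_i$, $W_s$ has $O(t)$ elements, all at least $(ht)^2$, where $t=2^j$, $t=2^{6\ell-i}$ and $t=q_s/h^2=N_s/q_s$ respectively. It can therefore meet $[1,X]$ only if $t\le\sqrt X/h$. Within each of the three families, the values of $t$ form a geometric progression of ratio $2$ or $3$. Hence those not exceeding $\sqrt X/h$ have sum at most $2\sqrt X/h$.
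\end{proof}

\begin{lem}\label{cover}
Every integer $n$ with $2^{13\ell}\le n\le2^{15\ell}$ belongs to $A_\ell^2+A_\ell$.
\end{lem}

\begin{proof}
By \eqref{large} we have $20N_0\le n$, so there is an $s\ge0$ with
$$
20N_s\le n<180N_s.
$$
Then $9^s\le n/2^{12\ell}\le8^\ell$, whence $s\le\ell$. Let $m$ be the odd one of $n$ and $n-1$, and let $\sigma\ge0$ be the integer with $3^s\le2^\sigma<2\cdot3^s$. Choose $i$ with $\ell\le i<2\ell$ such that
$$
j:=\sigma+i\equiv m\pmod\ell,
$$
and put $D=\ell\,2^i3^s$.

\smallskip\noindent
\emph{Choice of $a$.} The set $U_j$ consists of $2^j\ge2^i3^s$ consecutive terms of the class of $m$ modulo $\ell$. It therefore contains some $a\equiv m\pmod D$. As $D$ is even, $a$ is odd.

\smallskip\noindent
\emph{Choice of $b$.} The elements of $V_i$ are the numbers $b=1+3^{\ell-s}Dy$, where $y$ runs over $2^{6\ell-i}$ consecutive integers. For these,
$$
\frac{ab-m}{D}=\frac{a-m}{D}+3^{\ell-s}a\,y .
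$$
The coefficient of $y$ is odd, so one value of $y$ makes this integer divisible by $2^{6\ell-i}$. Since $2^{6\ell-i}D=q_s$, the corresponding $b$ satisfies $ab\equiv m\pmod{q_s}$.

\smallskip\noindent
\emph{Choice of $c$.} Put $c=n-ab$, so that $c\equiv0$ or $1\pmod{q_s}$. By \eqref{window},
$$
0<ab<2(h2^j)^2\cdot2(h2^{6\ell-i})^2=4h^42^{12\ell}4^\sigma<16N_s .
$$
Thus $4N_s<c<180N_s$, and $c\in W_s$.

\smallskip
Finally $a,b,c$ are positive and $ab+c=n\le2^{15\ell}$, so all three lie in $A_\ell$.
\end{proof}

\section{\bf Explicit construction of a thin set $A$ such that $A^2+A=A^2+A^2=\N_0$}\label{global}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell_0=10$ and $\ell_{k+1}=\lfloor15\ell_k/13\rfloor$. Then $\ell_{k+1}\ge1.05\,\ell_k$, and the intervals $[2^{13\ell_k},2^{15\ell_k}]$ cover $[2^{130},\infty)$. Set
$$
A=\{0,1,\dots,2^{130}\}\cup\bigcup_{k\ge0}A_{\ell_k}.
$$
An integer $0\le n\le2^{130}$ is represented as $0\cdot0+n$, and Lemma \ref{cover} represents all larger ones. Hence $A^2+A=\N_0$.

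Let $X\ge2$ and $L=\frac1{45}\log_2X$. The sets $A_{\ell_k}$ with $\ell_k\le L$ all lie in $[1,X^{1/3}]$. We apply Lemma \ref{count} to the others. As $\ell_k$ grows geometrically, this gives
\[
A(X)\ll X^{1/3}+\sqrt X\sum_{k:\ \ell_k>L}\ell_k^{-1/3}
\ll X^{1/3}+\frac{\sqrt X}{L^{1/3}}\ll\frac{\sqrt X}{\log^{1/3}X}.\qedhere
\]
\end{proof}

This also proves Theorem \ref{old}. Its asymptotic form follows by adding elements, and no restriction on the constant is needed.

\begin{thm}
For every $\kappa>0$, there is a set $A'\subset\N_0$ with $A'^2+A'^2=\N_0$ and $A'(X)\sim\kappa\sqrt X/\log^{1/4}X$ as $X\to\infty$.
\end{thm}

\begin{proof}
Let $f(X)=\kappa\sqrt X/\log^{1/4}X$, and take $n_1$ such that $0<f(n)-f(n-1)<1$ for all $n\ge n_1$. The set
$$
B=\{n\ge n_1:\lfloor f(n)\rfloor>\lfloor f(n-1)\rfloor\}
$$
has $B(X)=f(X)+O_\kappa(1)$. The set $A$ of Theorem \ref{main} satisfies $A^2+A^2=\N_0$ and $A(X)=o(f(X))$, so $A'=A\cup B$ has both properties.
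\end{proof}

\begin{rmk}
The bound in Theorem \ref{main} cannot be replaced by $o(\sqrt X/\log^{1/3}X)$. By \cite[Theorem 1.1]{HPP}, if $E\subset\N$ and $E^2+E$ has positive lower density, then $E(X)\gg_E\sqrt X/\log^{1/3}X$ for infinitely many integers $X$. If $A^2+A=\N_0$, this applies to $E=(A\smallsetminus\{0\})\cup\{1\}$, because $E^2+E$ contains $n$ or $n+1$ for every $n\ge1$. For $A^2+A^2$ the lower bound of \cite{HPP} has $\log^{1/2}X$ in the denominator, and we make no claim of optimality in that case.
\end{rmk}

\end{document}
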